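\documentclass[a4paper,10pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ch{ch}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\HHHH{HH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\Sym{Sym}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\sltwo{\mathfrak{sl}_2}
\newcommand\TT{\mathrm{T}}
\newcommand\JJ{\mathrm{J}}
\newcommand\ext[1]{{\textstyle\bigwedge^{#1}}}

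\title{Hochschild cohomology and rigidity of Jordanian projective spaces, Grassmannians and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that for every~$n\geq 3$ the Artin--Schelter regular algebras~$R(n,a)$ of Lecoutre--Sierra fill a smooth open subset of an irreducible component of the space of quadratic algebras. For~$n=3$ this component goes back to Pym. The proof computes the Hochschild cohomology of the associated noncommutative projective space in all degrees, and applies equally to the analogous deformations of Grassmannians and quadrics.
\end{abstract}

\section{Introduction}
\label{section:introduction}
A quadratic Artin--Schelter regular algebra~$R$ with Hilbert series~$(1-t)^{-n-1}$ is the homogeneous coordinate ring of a \emph{noncommutative projective $n$-space}, whose category of coherent sheaves is~$\qgr R$. For~$n=2$ these algebras were classified in \cite{AS,ATV}. For~$n=3$ Pym showed that the Calabi--Yau deformations of the polynomial ring form six irreducible families \cite{Pym}. For~$n\geq 4$ there is no classification, and a basic problem is to decide which of the known families are \emph{irreducible components} of the moduli space. Components have been obtained from elliptic algebras by Pym--Schedler \cite{PS}, and from deformations of skew polynomial rings by Matviichuk--Pym--Schedler \cite{MPS}.

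One of Pym's families has a different origin. It quantises the exceptional foliation of Cerveau--Lins Neto \cite{CLN}, which is defined by an action of the two-dimensional nonabelian Lie algebra on~$\mathbb{P}^3$. Lecoutre--Sierra extended it to a family of regular algebras~$R(n,a)$ for every~$n$, depending on a scalar~$a$ \cite{LS}. Whether this family still gives a component for~$n\geq 4$ has, to our knowledge, remained open. The underlying foliation of~$\mathbb{P}^n$ is rigid by Cukierman--Pereira \cite{CP}. This does not answer even the semiclassical version of the question, because for~$n\geq 4$ a Poisson structure of rank two may deform to one of higher rank.

In this paper we show that the answer is positive for all~$n\geq 3$: every quadratic algebra with the same Hilbert series which is near~$R(n,a)$ is isomorphic to some~$R(n,b)$ (Theorem~\ref{theorem:component}). We deduce this from a computation of the Hochschild cohomology of~$\qgr R(n,a)$ in \emph{all} degrees. The construction of~$R(n,a)$ is a Jordanian twist, which makes sense for any Grassmannian or quadric~$Z$, and we work in this generality. If~$d=\dim Z$, then the Poincar\'e polynomial of the Hochschild cohomology of the twist is
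\begin{equation}
  (1+t)\sum_{p=0}^{d-2}j_pt^p+\chi(Z)\,t^d,
\end{equation}
where the~$j_p$ are given by an explicit formula in characters of~$\SL_2$ (Theorem~\ref{theorem:hochschild}). The first values are listed in Table~\ref{table:dimensions}. For~$d\geq 3$ the twist is \emph{rigid}, except possibly for quadrics of dimension~$2$ modulo~$4$, although it degenerates to~$Z$ (Corollary~\ref{corollary:rigid}).

\begin{table}[ht]
  \centering
  \begin{tabular}{lccccccc}
    \toprule
    $Z$ & $\HHHH^0$ & $\HHHH^1$ & $\HHHH^2$ & $\HHHH^3$ & $\HHHH^4$ & $\HHHH^5$ & $\HHHH^6$ \\
    \midrule
    $\mathbb{P}^2$ & 1 & 1 & 3 \\
    $\mathbb{P}^3$ & 1 & 1 & 0 & 4 \\
    $\mathbb{P}^4$ & 1 & 1 & 0 & 0 & 5 \\
    $\mathbb{P}^5$ & 1 & 1 & 0 & 2 & 2 & 6 \\
    $\mathbb{P}^6$ & 1 & 1 & 0 & 3 & 7 & 4 & 7 \\
    \midrule
    quadric threefold & 1 & 1 & 0 & 4 \\
    $\Gr(2,4)$ & 1 & 1 & 0 & 0 & 6 \\
    \bottomrule
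  \end{tabular}
  \caption{Dimensions of the Hochschild cohomology of the Jordanian twist of~$Z$}
  \label{table:dimensions}
\end{table}

In Section~\ref{section:preliminaries} we introduce the twists and collect what we need about polyvector fields on~$Z$. The semiclassical limit of the twist is a Poisson structure~$X\wedge Y$, where~$X$ and~$Y$ are vector fields with~$[X,Y]=X$.

The computation is carried out in Section~\ref{section:hh}. Every nonzero linear combination of~$X$ and~$Y$ has isolated zeros. In Section~\ref{subsection:exterior} we deduce from this that the global polyvector fields form a free module over the exterior algebra on~$X$ and~$Y$, up to a summand in the two highest degrees. In Section~\ref{subsection:poisson} this gives the Poisson cohomology below degree~$d$, and an equivariant Euler characteristic gives the remaining group with its weights. These weights leave no room for quantum corrections, as shown in Section~\ref{subsection:degeneration}. In Section~\ref{section:moduli} we return to graded algebras.

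The idea of obtaining the last Hochschild cohomology group from the Euler characteristic (see Happel \cite{Happel}) was used by Belmans for noncommutative planes and quadric surfaces \cite{Belmans}, and the first row of Table~\ref{table:dimensions} is contained in that work. For the quadric threefold the corresponding component of the space of Poisson structures was found by Loray--Pereira--Touzet \cite{LPT}. Our use of the Koszul complexes of~$X$ and~$Y$, and of the family of zero schemes joining them, follows ideas of Carrell--Lieberman, Akyildiz--Carrell and Brion--Carrell \cite{CL,AC,BC}.

\paragraph{Conventions} The field~$k$ is algebraically closed of characteristic zero. In terms of a standard basis~$e,h,f$ of~$\sltwo$ we put~$X=e$ and~$Y=-h/2$, so that~$[X,Y]=X$. A \emph{weight} is an eigenvalue of~$Y$. We write~$U_j$ for the weight spaces of a module~$U$, and~$\ch U=\sum_j\dim U_j\,q^j$. Thus~$X$ lowers weights by one. If~$U$ is a finite-dimensional $\sltwo$-module then~$\dim U_j=\dim U_{-j}$, and~$X\colon U_0\to U_{-1}$ is surjective with kernel~$U^{\sltwo}$. The simple module of dimension~$m+1$ is denoted~$L(m)$.

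\section{Preliminaries}
\label{section:preliminaries}

\subsection{Jordanian twists}
Let~$B$ be an associative algebra with derivations~$X$ and~$Y$, such that~$[X,Y]=X$ and~$X$ is locally nilpotent. Define
\begin{equation}
  \label{equation:twist}
  f*g=\sum_{\ell\geq 0}\mu_\ell(f,g),\qquad\mu_\ell(f,g)=X^\ell(f)\cdot\binom{Y}{\ell}(g).
\end{equation}
The following is due to \cite{CGG}. We include the verification in order to fix the conventions.

\begin{proposition}[Coll--Gerstenhaber--Giaquinto]
  The product~$*$ is associative.

  \begin{proof}
    Let subscripts indicate the factor of~$B^{\otimes 3}$ on which an operator acts. The two triple products are obtained by composing the multiplication of~$B$ with
    \begin{equation}
      (1+X_1+X_2)^{Y_3}(1+X_1)^{Y_2}\quad\text{resp.}\quad(1+X_1)^{Y_2+Y_3}(1+X_2)^{Y_3}.
    \end{equation}
    These agree, because~$XY=(Y+1)X$ implies
    \begin{equation}
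      (1+X_1+X_2)(1+X_1)^{Y_2}=(1+X_1)^{Y_2}(1+X_1)(1+X_2).
    \end{equation}
  \end{proof}
\end{proposition}

We call~$(B,*)$ the \emph{Jordanian twist} of~$B$ by~$X$ and~$Y$. If the derivations come from an action of~$\SL_2$, then~$\mu_\ell$ has weight~$-\ell$. The diagonal torus then degenerates the twist to~$B$.

\subsection{Grassmannians and quadrics}
From now on~$Z$ is either a Grassmannian~$\Gr(r,m)$ with~$0<r<m$ and~$m\geq 3$, or a smooth quadric of dimension at least~$3$. This includes~$\mathbb{P}^n$ for~$n\geq 2$. We write~$d$ for its dimension and~$\chi(Z)=\deg\mathrm{c}_d(\TT_Z)$ for its Euler number. It is homogeneous under~$G=\SL_m$ (resp.\ $G=\mathrm{Spin}_{d+2}$), with Lie algebra~$\mathfrak{g}=\HH^0(Z,\TT_Z)$.

We let~$\SL_2$ act through a principal homomorphism~$\SL_2\to G$. Thus~$X$ becomes a regular nilpotent and~$Y$ a regular semisimple element of~$\mathfrak{g}$. We put
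\begin{equation}
  P=\bigoplus_{p=0}^dP^p,\qquad P^p=\HH^0(Z,\ext{p}\TT_Z).
\end{equation}
The following properties are standard. For the first one see also \cite{BS}.

\begin{lemma}
  \label{lemma:geometry}
  \leavevmode
  \begin{enumerate}
    \item We have~$\HH^i(Z,\ext{p}\TT_Z)=0$ for~$i>0$, and every simple $G$-summand of~$P^p$ occurs in~$\ext{p}\mathfrak{g}$.
    \item The vector field~$X$ has a single zero~$o$, and the weights of~$\TT_oZ$ are positive integers.
    \item The zeros of~$Y$ are isolated and simple. At each zero~$z$ the weight~$\tau_z$ of~$\ext{d}\TT_zZ$ is different from~$-1$.
    \item The $\sltwo$-module~$P^1$ has no invariants and contains~$L(2)$ exactly once. The module~$P^2$ has no invariants, unless~$Z$ is a quadric with~$d\equiv 2\bmod 4$.
  \end{enumerate}

  \begin{proof}
    The unipotent radical of the stabiliser of a point acts trivially on the tangent space. So~$\ext{p}\TT_Z$ is a direct sum of irreducible homogeneous bundles. Each of these is a quotient of~$\ext{p}\mathfrak{g}\otimes\mathcal{O}_Z$, and in particular has a nonzero section. The Borel--Weil--Bott theorem now gives~(1).

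    A regular nilpotent element lies in a unique parabolic subalgebra of each type. For~$X$ this subalgebra contains the Borel subalgebra~$\bigoplus_{j\leq 0}\mathfrak{g}_j$, which gives~(2).

    The zeros of~$Y$ are the fixed points of a maximal torus, and they are simple because no root vanishes on~$Y$. We have~$\ext{d}\TT_Z\cong\mathcal{O}_Z(\iota)$ with~$\iota=m$ (resp.~$\iota=d$), and~$\mathcal{O}_Z(1)$ is $\SL_2$-equivariant. Hence~$\tau_z\in\frac{\iota}{2}\mathbb{Z}$, and~(3) follows from~$\iota\geq 3$.

    By \cite{Kostant} we have~$\mathfrak{g}\cong\bigoplus_iL(2e_i)$, where the~$e_i\geq 1$ are the exponents of~$\mathfrak{g}$. The exponent~$1$ occurs once, and the exponents are distinct except in type~$\mathrm{D}_s$ with~$s$ even. As the invariant form on~$L(2e_i)$ is symmetric,~$\ext{2}\mathfrak{g}$ has no invariants when the exponents are distinct. Together with~(1) this gives~(4).
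  \end{proof}
\end{lemma}

Let~$x$ and~$y$ be the operators~$X\wedge-$ and~$Y\wedge-$ on~$P$, and let~$L_X$ and~$L_Y$ be the Lie derivatives. They satisfy
\begin{equation}
  \label{equation:commutation}
  \begin{aligned}
    &[L_X,x]=0,\quad[L_X,y]=x,\quad[L_X,L_Y]=L_X,\\
    &[L_Y,x]=-x,\quad[L_Y,y]=0.
  \end{aligned}
\end{equation}
Up to sign, the Schouten bracket with the Poisson structure~$X\wedge Y$ is the differential
\begin{equation}
  \label{equation:differential}
  \partial=xL_Y-yL_X.
\end{equation}
It has degree~$1$ and weight~$-1$, and it commutes with~$L_X$.

\subsection{Tilting bundles and Hochschild cohomology}
By Kapranov \cite{Kapranov} the variety~$Z$ has a $G$-equivariant tilting bundle~$\mathcal{E}$. For~$\mathbb{P}^n$ we take~$\mathcal{E}=\bigoplus_{i=0}^n\mathcal{O}(i)$. The finite-dimensional algebra~$B=\End\mathcal{E}$ is derived equivalent to~$Z$, and carries an action of~$\SL_2$.

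\begin{definition}
  The \emph{Jordanian twist}~$Z^\JJ$ of~$Z$ is the noncommutative variety whose derived category is that of~$(B,*)$. We write~$\HHHH^\bullet(Z^\JJ)$ for the Hochschild cohomology of~$(B,*)$.
\end{definition}

\begin{proposition}
  \label{proposition:first-order}
  There is an $\SL_2$-equivariant isomorphism~$\HHHH^\bullet(B)\cong P$. It identifies the Gerstenhaber bracket with the class of~$\mu_1$ with~$\partial$, up to a nonzero scalar in each degree.

  \begin{proof}
    As a graded algebra~$\HHHH^\bullet(B)$ is isomorphic to~$\Ext^\bullet_{Z\times Z}(\mathcal{O}_\Delta,\mathcal{O}_\Delta)$ \cite{BH}. The local Ext algebra of the diagonal is~$\ext{\bullet}\TT_Z$, so by Lemma~\ref{lemma:geometry}(1) the edge map of the local-to-global spectral sequence is an isomorphism of algebras onto~$P$. Both isomorphisms are natural, hence equivariant.

    Taking the class of a derivation gives an equivariant map~$\sltwo\to\HHHH^1(B)\cong\mathfrak{g}$. It is nonzero, because the bracket with these classes is the action of~$\sltwo$ on~$\HHHH^\bullet(B)$, which is nontrivial. By Lemma~\ref{lemma:geometry}(4) it is a nonzero multiple of the inclusion. Finally~$\mu_1$ is the cup product of the derivations~$X$ and~$Y$, and the Leibniz rule \cite{Gerstenhaber} gives
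    \begin{equation}
      [X\cup Y,m]=\pm\bigl(X\cup[Y,m]-Y\cup[X,m]\bigr),
    \end{equation}
    with a sign depending only on the degree of~$m$.
  \end{proof}
\end{proposition}

\subsection{The algebras of Lecoutre and Sierra}
\label{subsection:ls}
Let~$V\cong L(n)$ have the basis~$x_0,\dotsc,x_n$, with
\begin{equation}
  X(x_i)=x_{i-1},\qquad Y(x_i)=(i-n/2)\,x_i,
\end{equation}
where~$x_{-1}=0$. Let~$A=\Sym V$, with Euler derivation~$E$. For~$a\in k$ put~$Y_a=Y+(a+n/2)E$, so that~$Y_a(x_i)=(a+i)x_i$ and~$[X,Y_a]=X$.

\begin{definition}
  The graded algebra~$R(n,a)$ is the Jordanian twist of~$A$ by~$X$ and~$Y_a$.
\end{definition}

It is a quadratic noetherian Artin--Schelter regular algebra of dimension~$n+1$, with Hilbert series~$(1-t)^{-n-1}$ \cite{LS}. Hence~$\qgr R(n,a)$ is derived equivalent to the Beilinson algebra of~$R(n,a)$ \cite{MM}, and has the same Hochschild cohomology \cite{LVdB}. This Beilinson algebra is the Jordanian twist of
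\begin{equation}
  B=\bigoplus_{0\leq i\leq j\leq n}\Sym^{j-i}V
\end{equation}
by~$X$ and~$Y_a$. On~$B$ the derivation~$E$ is inner, and it commutes with~$\SL_2$. So for every~$a$ the term~$\mu_\ell$ in \eqref{equation:twist} has weight~$-\ell$, and the class of~$\mu_1$ in~$\HHHH^2(B)$ does not depend on~$a$. These are the only properties of the product that are used in Section~\ref{section:hh}.

\section{Computing the Hochschild cohomology}
\label{section:hh}
We first determine the cohomology of~$(P,\partial)$ together with its weights. We then show that it has the same dimensions as the Hochschild cohomology of~$Z^\JJ$.

\subsection{Polyvector fields as a module over an exterior algebra}
\label{subsection:exterior}
Let~$v$ be a vector field with finite zero scheme~$Z(v)$. Its Koszul complex~$(\ext{\bullet}\TT_Z,v\wedge-)$ is a resolution of~$\ext{d}\TT_Z|_{Z(v)}$, placed in degree~$d$. By Lemma~\ref{lemma:geometry}(1) we obtain
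\begin{equation}
  \label{equation:koszul}
  \HH^p(P,v\wedge-)\cong
  \begin{cases}
    0 & p<d \\
    \HH^0(Z(v),\ext{d}\TT_Z|_{Z(v)}) & p=d,
  \end{cases}
\end{equation}
and the last space has dimension~$\chi(Z)$. This applies to every nonzero linear combination of~$X$ and~$Y$, because~$Y+sX=\exp(sL_X)Y$ is conjugate to~$Y$.

The operators~$x$ and~$y$ make~$P$ a graded module over the exterior algebra~$\Lambda$ on two generators. For~$e\geq 0$ let~$K_e$ be the $\Lambda$-module consisting of the binary forms in~$u,w$ of degree~$e-1$, placed in degree~$d-1$, and those of degree~$e$, placed in degree~$d$. Here~$x$ and~$y$ map the former to the latter by multiplication with~$u$ and~$w$.

\begin{lemma}
  \label{lemma:module}
  There is a decomposition of graded $\Lambda$-modules~$P=F\oplus K$, where~$F$ is free with generators in degrees at most~$d-2$, and~$K$ is a direct sum of modules~$K_e$. In particular~$F$ is the submodule generated by~$P^{\leq d-2}$.

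  \begin{proof}
    If~$m$ is homogeneous and~$xym\neq 0$, then~$\Lambda m$ is free. It splits off since~$\Lambda$ is self-injective. So~$P=F\oplus K$ with~$F$ free and~$xyK=0$. The generators of~$F$ have degree at most~$d-2$, because~$P$ vanishes above degree~$d$.

    Choose a complement~$U^p$ to~$xK^{p-1}+yK^{p-1}$ in~$K^p$, and put~$W^{p+1}=xU^p+yU^p$. Then~$K$ is the direct sum of the submodules~$U^p\oplus W^{p+1}$. By \eqref{equation:koszul}, every nonzero linear combination of~$x$ and~$y$ gives a map~$U^p\to W^{p+1}$ which is injective for~$p\leq d-1$ and bijective for~$p\leq d-2$.

    A pencil of square matrices of positive size has a singular member, so~$U^p=0$ for~$p\leq d-2$. For~$p=d-1$ we have a pencil of injective maps, and by Kronecker's classification of pencils this is a direct sum of modules~$K_e$ with~$e\geq 1$. Finally~$U^d$ is a direct sum of copies of~$K_0$.
  \end{proof}
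\end{lemma}

By \eqref{equation:commutation} the submodule~$F$ is stable under~$L_X$ and~$L_Y$, hence under~$\partial$. The quotient complex is concentrated in degrees~$d-1$ and~$d$. The next lemma shows that it has cohomology only in the top degree.

\begin{lemma}
  \label{lemma:injective}
  The map~$\partial\colon P^{d-1}/F^{d-1}\to P^d/F^d$ is injective.

  \begin{proof}
    Let~$m\in P^{d-1}$ satisfy~$\partial m\in F^d=xyP^{d-2}$, and let~$z$ be a zero of~$Y$. All elements of~$yP^{d-1}$ vanish at~$z$. Using~$xL_Y=(L_Y+1)x$ we find
    \begin{equation}
      0=(\partial m)(z)=(xL_Ym)(z)=(\tau_z+1)\,(xm)(z).
    \end{equation}
    By Lemma~\ref{lemma:geometry}(3) the section~$xm$ vanishes on the reduced scheme~$Z(Y)$. So~$xm\in yP^{d-1}$ by \eqref{equation:koszul}.

    The automorphism~$\exp(sL_X)$ commutes with~$\partial$ and~$x$, and preserves~$F$. Applying the above to~$\exp(sL_X)m$ gives
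    \begin{equation}
      xm\in\exp(-sL_X)\,yP^{d-1}=(y-sx)P^{d-1}
    \end{equation}
    for every~$s\in k$. Therefore the component of~$xm$ in a summand~$K_e$ is a binary form which is divisible by~$w-su$ for all~$s$, hence is zero. As~$x$ is injective on~$K^{d-1}$, the component of~$m$ in~$K$ is zero, that is~$m\in F^{d-1}$.
  \end{proof}
\end{lemma}

\subsection{Poisson cohomology}
\label{subsection:poisson}
For~$0\leq p\leq d-2$ let
\begin{equation}
  N^p=P^p/(xP^{p-1}+yP^{p-1}),\qquad J^p=\ker\bigl(L_X\colon N^p_0\to N^p_{-1}\bigr).
\end{equation}
This makes sense because~$L_X$ and~$L_Y$ descend to~$N^p$ by \eqref{equation:commutation}. For all other~$p$ we put~$J^p=0$.

\begin{lemma}
  \label{lemma:jp}
  For~$0\leq p\leq d-2$ the map~$L_X\colon N^p_0\to N^p_{-1}$ is surjective, and~$J^p$ has dimension
  \begin{equation}
    \label{equation:jp}
    j_p=\sum_{r=0}^p(-1)^r\bigl(\dim P^{p-r}_r-\dim P^{p-r}_1\bigr).
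  \end{equation}

  \begin{proof}
    The map is surjective because~$L_X\colon P^p_0\to P^p_{-1}$ is. By Lemma~\ref{lemma:module} we have
    \begin{equation}
      \sum_p\ch P^p\,t^p\equiv(1+t)(1+q^{-1}t)\sum_{p=0}^{d-2}\ch N^p\,t^p\pmod{t^{d-1}},
    \end{equation}
    so that~$\ch N^p=\sum_r(-1)^r(1+q^{-1}+\dots+q^{-r})\ch P^{p-r}$. The difference of the coefficients of~$q^0$ and~$q^{-1}$ telescopes to~$\sum_r(-1)^r(\dim P^{p-r}_r-\dim P^{p-r}_{-1})$, which equals \eqref{equation:jp}.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{proposition:poisson}
  For~$p\leq d-1$ we have
  \begin{equation}
    \HH^p(P,\partial)\cong J^p\oplus xJ^{p-1},
  \end{equation}
  where the first summand has weight~$0$, and the second is a copy of~$J^{p-1}$ of weight~$-1$. The space~$\HH^d(P,\partial)$ has dimension~$\chi(Z)$, and its weights are nonnegative.

  \begin{proof}
    For~$p\leq d-2$ let~$F^{(p)}$ be the submodule generated by~$P^{\leq p}$. These submodules form an increasing filtration of~$F$ by subcomplexes. By Lemma~\ref{lemma:module} the quotient~$F^{(p)}/F^{(p-1)}$ is the free module on~$N^p$. From \eqref{equation:commutation} we get
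    \begin{equation}
      \partial(xm+ym')=xy\bigl(L_Xm+(L_Y+1)m'\bigr).
    \end{equation}
    So this quotient is the direct sum over all~$j$ of the complexes
    \begin{equation}
      N^p_j\longrightarrow xN^p_j\oplus yN^p_{j-1}\longrightarrow xyN^p_{j-1}
    \end{equation}
    in degrees~$p,p+1,p+2$, with differentials~$m\mapsto(jm,-L_Xm)$ and~$(m,m')\mapsto L_Xm+jm'$. For~$j\neq 0$ this complex is acyclic. For~$j=0$ its cohomology is~$J^p$ in degree~$p$ and~$xJ^p$ in degree~$p+1$, by the surjectivity in Lemma~\ref{lemma:jp}.

    By induction~$F^{(p-1)}$ has no cohomology above degree~$p$. Hence the connecting maps in the long exact sequence for~$F^{(p-1)}\subseteq F^{(p)}$ vanish, and
    \begin{equation}
      \HH^p(F,\partial)\cong J^p\oplus xJ^{p-1}
    \end{equation}
    for all~$p$. By Lemma~\ref{lemma:injective} the inclusion of~$F$ in~$P$ is an isomorphism on cohomology in degrees at most~$d-1$. This proves the first statement.

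    For the second statement consider the equivariant Euler characteristic
    \begin{equation}
      \sum_p(-q)^p\ch P^p.
    \end{equation}
    It can be computed on the cohomology of any differential of degree~$1$ and weight~$-1$, and both~$\partial$ and~$x$ are such differentials. For~$\partial$ the contributions of~$J^p$ and~$xJ^p$ cancel. Comparing with \eqref{equation:koszul} we obtain
    \begin{equation}
      \ch\HH^d(P,\partial)=\ch\HH^0(Z(X),\ext{d}\TT_Z|_{Z(X)}).
    \end{equation}
    In particular the dimension is~$\chi(Z)$.

    Let~$a_1,\dotsc,a_d\geq 1$ be the weights of~$\TT_oZ$, and choose local coordinates~$u_i$ at~$o$ of weights~$-a_i$. The ring of functions on~$Z(X)$ is the graded complete intersection defined by the functions~$X(u_i)$, which have weights~$-a_i-1$. Its socle has weight~$\sum_ia_i-\sum_i(a_i+1)=-d$, so all its weights are at least~$-d$. The local generator~$\partial_{u_1}\wedge\dots\wedge\partial_{u_d}$ of~$\ext{d}\TT_Z$ has weight~$\sum_ia_i\geq d$. Hence all weights of~$\HH^d(P,\partial)$ are nonnegative.
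  \end{proof}
\end{proposition}

\subsection{From Poisson to Hochschild cohomology}
\label{subsection:degeneration}
We can now describe the Hochschild cohomology of the twist.

\begin{theorem}
  \label{theorem:hochschild}
  With~$j_p$ as in \eqref{equation:jp} we have
  \begin{equation}
    \sum_{p\geq 0}\dim\HHHH^p(Z^\JJ)\,t^p=(1+t)\sum_{p=0}^{d-2}j_pt^p+\chi(Z)\,t^d.
  \end{equation}
  For~$Z=\mathbb{P}^n$ the same formula gives the Hochschild cohomology of~$\qgr R(n,a)$, for every~$a\in k$.

  \begin{proof}
    The Hochschild complexes of~$B$ and of its twist have the same terms~$\Hom_k(B^{\otimes p},B)$, which are finite-dimensional and graded by weight. The differential for the twist is~$\sum_{\ell\geq 0}\delta_\ell$, where~$\delta_\ell=\pm[\mu_\ell,-]$ lowers the weight by~$\ell$, and~$\delta_0$ is the differential for~$B$.

    Filtering by weight gives a convergent spectral sequence, whose differential on the page~$E_r$ has degree~$1$ and weight~$-r$. Its first page is~$\HHHH^\bullet(B)$. By Proposition~\ref{proposition:first-order} its second page is~$\HH^\bullet(P,\partial)$.

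    A nonzero differential with~$r\geq 2$ would start in degree at most~$d-1$, where all weights are at most~$0$ by Proposition~\ref{proposition:poisson}. It would therefore end in weight at most~$-2$. By the same proposition no such weight occurs. So the spectral sequence degenerates on the second page, and the formula follows from Proposition~\ref{proposition:poisson} and Lemma~\ref{lemma:jp}. By Section~\ref{subsection:ls} the argument also applies to the Beilinson algebra of~$R(n,a)$.
  \end{proof}
\end{theorem}

\begin{corollary}
  \label{corollary:rigid}
  Assume that~$d\geq 3$, and that~$Z$ is not a quadric with~$d\equiv 2\bmod 4$. Then~$\HH^1(P,\partial)$ is spanned by~$X$, we have~$\HH^2(P,\partial)=0$, and
  \begin{equation}
    \dim\HHHH^1(Z^\JJ)=1,\qquad\HHHH^2(Z^\JJ)=0.
  \end{equation}
  Likewise~$\HHHH^2(\qgr R(n,a))=0$ for all~$n\geq 3$ and~$a\in k$.

  \begin{proof}
    In \eqref{equation:jp} the term with~$r=0$ is the dimension of the invariants in~$P^p$. The term with~$r=1$ is zero, and so is the term with~$r=p>0$. Hence~$j_0=1$, and~$J^1=J^2=0$ by Lemma~\ref{lemma:geometry}(4).
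  \end{proof}
\end{corollary}

So these twists have no nontrivial infinitesimal deformations, whereas~$Z$ itself has the large deformation space~$\HH^0(Z,\ext{2}\TT_Z)$.

\begin{example}
  \label{example:projective}
  For~$Z=\mathbb{P}^n$ put~$M^p=\Sym^pV\otimes\ext{p}V^\vee$. The exterior powers of the Euler sequence give exact sequences
  \begin{equation}
    \label{equation:euler}
    0\longrightarrow P^{p-1}\xrightarrow{\;E\wedge-\;}M^p\longrightarrow P^p\longrightarrow 0,
  \end{equation}
  so the numbers~$j_p$ can be read off from Gaussian binomial coefficients.

  For~$n\geq 5$ formula \eqref{equation:jp} gives~$j_3=\dim\Hom_{\SL_2}(\ext{3}V,\Sym^3V)-1$. For~$n=5$ we have~$\ext{3}V\cong L(9)\oplus L(5)\oplus L(3)$, and each summand occurs once in~$\Sym^3V$. So~$j_3=2$.

  For~$n=6$ we have
  \begin{equation}
    \ext{3}V\cong\ext{4}V\cong L(12)\oplus L(8)\oplus L(6)\oplus L(4)\oplus L(0).
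  \end{equation}
  These summands have multiplicities~$1,1,2,0,0$ in~$\Sym^3V$, and~$3,3,1,2,2$ in~$\Sym^4V$. So the invariants in~$P^3$ and~$P^4$ have dimensions~$4$ and~$7$. As~$L(2)$ occurs five times in~$P^2$, we find~$j_3=3$ and~$j_4=7-5+2=4$. The other rows of Table~\ref{table:dimensions} only involve~$j_0=1$.
\end{example}

\begin{remark}
  On~$\mathbb{P}^2$ the Poisson structure~$X\wedge Y$ vanishes on a conic and one of its tangent lines. The dimensions~$1,1,3$ from Theorem~\ref{theorem:hochschild} agree with those obtained for this type of noncommutative plane in \cite{Belmans}.
\end{remark}

\section{Moduli of Artin--Schelter regular algebras}
\label{section:moduli}
A graded algebra can have deformations which do not change its category of coherent sheaves. We now show that for~$R(n,a)$ the parameter~$a$ accounts for all of them. In this section~$n\geq 3$.

\subsection{The scheme of quadratic algebras}
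Let~$\mathcal{Q}_n$ be the locally closed subscheme of the Grassmannian of subspaces~$W\subseteq V\otimes V$ of dimension~$\binom{n+1}{2}$ on which
\begin{equation}
  V^{\otimes 3}/(V\otimes W+W\otimes V)
\end{equation}
is locally free of rank~$\binom{n+3}{3}$. It carries an action of~$\GL(V)$, whose orbits are isomorphism classes of graded algebras. It contains the relations of every quadratic algebra generated by~$V$ with Hilbert series~$(1-t)^{-n-1}$.

It is convenient to work with structure constants. Let~$\mathcal{A}$ be the affine scheme of graded associative products on~$\bigoplus_{i=1}^3\Sym^iV$, with its action of~$H=\prod_{i=1}^3\GL(\Sym^iV)$. Let~$\mathcal{A}^\circ$ be the $H$-stable open subscheme on which~$V\otimes V\to\Sym^2V$ is surjective, say with kernel~$W$, and the induced map
\begin{equation}
  V^{\otimes 3}/(V\otimes W+W\otimes V)\to\Sym^3V
\end{equation}
is an isomorphism. Sending a product to~$W$ makes~$\mathcal{A}^\circ$ a torsor over~$\mathcal{Q}_n$ under~$\GL(\Sym^2V)\times\GL(\Sym^3V)$.

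Let~$\mu^a\in\mathcal{A}$ be the truncation of the product of~$R(n,a)$. The diagonal torus of~$\SL_2$ degenerates it to the commutative product, so it lies in~$\mathcal{A}^\circ$. For~$p\geq 1$ put
\begin{equation}
  C^p=\bigoplus_{\substack{i_1,\dotsc,i_p\geq 1\\i_1+\dots+i_p\leq 3}}\Hom_k\bigl(\Sym^{i_1}V\otimes\dots\otimes\Sym^{i_p}V,\Sym^{i_1+\dots+i_p}V\bigr).
\end{equation}
A point~$\mu\in\mathcal{A}$ defines a Hochschild differential on~$C^\bullet$, and we denote the resulting complex by~$C^\bullet(\mu)$. Its 2-cocycles form the tangent space of~$\mathcal{A}$ at~$\mu$, and its 2-coboundaries form the tangent space of the $H$-orbit.

\subsection{The component of the algebras \texorpdfstring{$R(n,a)$}{R(n,a)}}

\begin{proposition}
  \label{proposition:graded}
  For every~$a\in k$ the space~$\HH^1(C^\bullet(\mu^a))$ has dimension~$2$, and~$\HH^2(C^\bullet(\mu^a))$ has dimension~$1$ and is spanned by the class of~$\mathrm{d}\mu^a/\mathrm{d}a$.

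  \begin{proof}
    We begin with the commutative product~$\mu_0$. The complex~$C^\bullet(\mu_0)$ is a quotient of the dg Lie algebra of normalised degree-preserving Hochschild cochains of~$A$ of positive arity. By Hochschild--Kostant--Rosenberg the latter has cohomology~$M^p$ in degree~$p\geq 1$, with~$M^p$ as in Example~\ref{example:projective}. The kernel has a complete filtration by the total degree~$i\geq 4$ of the arguments. The $i$th graded piece is the complex of maps from the internal degree~$i$ part of the bar complex of~$A$ to~$\Sym^iV$. As~$A$ is Koszul, this piece has cohomology only in degree~$i$. Hence~$M^p\to\HH^p(C^\bullet(\mu_0))$ is bijective for~$p=1,2$ and injective for~$p=3$.

    Now filter~$C^\bullet(\mu^a)$ by weight, as in the proof of Theorem~\ref{theorem:hochschild}. By the previous paragraph, the second page of the spectral sequence is given in degrees~$1$ and~$2$ by the cohomology of~$M=\bigoplus_pM^p$ for the differential
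    \begin{equation}
      \partial_am=X\wedge L_Ym-Y_a\wedge L_Xm.
    \end{equation}
    Here we used that the Lie derivative along~$E$ is zero on~$M$.

    The differential~$\partial_a$ induces~$\partial$ on the quotient in \eqref{equation:euler}, and~$-\partial$ on the subspace. We obtain the exact sequence
    \begin{equation}
      \begin{aligned}
        0&\to\HH^0(P,\partial)\to\HH^1(M,\partial_a)\to\HH^1(P,\partial)\\
        &\to\HH^1(P,\partial)\to\HH^2(M,\partial_a)\to\HH^2(P,\partial).
      \end{aligned}
    \end{equation}
    By Corollary~\ref{corollary:rigid} the last term is zero and~$\HH^1(P,\partial)$ is spanned by~$X$. The connecting map vanishes, because~$\partial_aX=0$. So~$\HH^1(M,\partial_a)$ has the basis~$E,X$, of weights~$0$ and~$-1$, and~$\HH^2(M,\partial_a)$ has the basis~$X\wedge E$, of weight~$-1$.

    The later differentials lower the weight by at least~$2$, so those from degree~$1$ to degree~$2$ vanish. This gives the first statement, and shows that~$X\wedge E$ never becomes a boundary. Differentiating the associativity of~$\mu^a$ shows that~$\mathrm{d}\mu^a/\mathrm{d}a$ is a cocycle. By \eqref{equation:twist} its component of highest weight is~$(f,g)\mapsto X(f)E(g)$, which represents~$X\wedge E$. Hence its class is nonzero and spans~$\HH^2(C^\bullet(\mu^a))$.
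  \end{proof}
\end{proposition}

\begin{theorem}
  \label{theorem:component}
  Let~$n\geq 3$. The points of~$\mathcal{Q}_n$ whose quadratic algebra is isomorphic to~$R(n,a)$ for some~$a\in k$ form a smooth irreducible open subscheme of dimension~$n^2+2n$. Its closure is an irreducible component of~$\mathcal{Q}_n$ which contains the polynomial ring.

  \begin{proof}
    Consider the morphism
    \begin{equation}
      \varphi\colon H\times\mathbb{A}^1\to\mathcal{A}^\circ,\qquad(h,a)\mapsto h\cdot\mu^a.
    \end{equation}
    By Proposition~\ref{proposition:graded} it is surjective on Zariski tangent spaces at the points~$(1,a)$, and hence everywhere by equivariance. Embed a neighbourhood of a point of the image as a closed subscheme of a smooth variety with the same tangent space at that point. The composition of~$\varphi$ with this embedding is smooth at the corresponding point of~$H\times\mathbb{A}^1$, and factors through the closed subscheme. So the embedding is a local isomorphism there. This shows that~$\mathcal{A}^\circ$ is smooth along the image of~$\varphi$, and that~$\varphi$ is smooth.

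    The image of~$\varphi$ is therefore open, smooth and irreducible. Its dimension is that of the space of 2-cocycles, which is~$(\dim H-2)+1$ by Proposition~\ref{proposition:graded}. It is the preimage of the locus in the statement under the torsor~$\mathcal{A}^\circ\to\mathcal{Q}_n$. So this locus is open, smooth and irreducible, of dimension~$\dim\GL(V)-1=n^2+2n$. The closure of an irreducible open subset is an irreducible component. It contains the polynomial ring because~$R(n,a)$ degenerates to~$A$.
  \end{proof}
\end{theorem}

\begin{remark}
  The hypothesis~$n\geq 3$ enters only through the vanishing of~$\HH^2(P,\partial)$. The~$n+1$ classes which account for the Euler characteristic always lie in degree~$n$. On the plane they are deformation classes, and in higher dimensions they no longer contribute to the tangent space of the moduli problem.
\end{remark}

\begin{thebibliography}{99}
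\small
\bibitem{AC} E.~Akyildiz and J.~B.~Carrell, A generalization of the Kostant--Macdonald identity, \emph{Proc. Nat. Acad. Sci. U.S.A.} 86 (1989).
\bibitem{AS} M.~Artin and W.~Schelter, Graded algebras of global dimension 3, \emph{Adv. Math.} 66 (1987).
\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.
\bibitem{Belmans} P.~Belmans, Hochschild cohomology of noncommutative planes and quadrics, \emph{J. Noncommut. Geom.} 13 (2019).
\bibitem{BS} P.~Belmans and M.~Smirnov, Hochschild cohomology of generalised Grassmannians, \emph{Doc. Math.} 28 (2023).
\bibitem{BC} M.~Brion and J.~B.~Carrell, The equivariant cohomology ring of regular varieties, \emph{Michigan Math. J.} 52 (2004).
\bibitem{BH} R.-O.~Buchweitz and L.~Hille, Hochschild (co-)homology of schemes with tilting object, \emph{Trans. Amer. Math. Soc.} 365 (2013).
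\bibitem{CL} J.~B.~Carrell and D.~I.~Lieberman, Holomorphic vector fields and Kaehler manifolds, \emph{Invent. Math.} 21 (1973).
\bibitem{CLN} D.~Cerveau and A.~Lins Neto, Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\geq 3$, \emph{Ann. of Math.} 143 (1996).
\bibitem{CGG} V.~Coll, M.~Gerstenhaber and A.~Giaquinto, An explicit deformation formula with noncommuting derivations, in \emph{Ring theory 1989}, Israel Math. Conf. Proc. 1, 1989.
\bibitem{CP} F.~Cukierman and J.~V.~Pereira, Stability of holomorphic foliations with split tangent sheaf, \emph{Amer. J. Math.} 130 (2008).
\bibitem{Gerstenhaber} M.~Gerstenhaber, The cohomology structure of an associative ring, \emph{Ann. of Math.} 78 (1963).
\bibitem{Happel} D.~Happel, The trace of the Coxeter matrix and Hochschild cohomology, \emph{Linear Algebra Appl.} 258 (1997).
\bibitem{Kapranov} M.~M.~Kapranov, On the derived categories of coherent sheaves on some homogeneous spaces, \emph{Invent. Math.} 92 (1988).
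\bibitem{Kostant} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959).
\bibitem{LS} C.~Lecoutre and S.~J.~Sierra, A new family of Poisson algebras and their deformations, \emph{Nagoya Math. J.} 233 (2019).
\bibitem{LPT} F.~Loray, J.~V.~Pereira and F.~Touzet, Foliations with trivial canonical bundle on Fano 3-folds, \emph{Math. Nachr.} 286 (2013).
\bibitem{LVdB} W.~Lowen and M.~Van den Bergh, Hochschild cohomology of abelian categories and ringed spaces, \emph{Adv. Math.} 198 (2005).
\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, Creating quantum projective spaces by deforming $q$-symmetric algebras, preprint, 2024.
\bibitem{MM} H.~Minamoto and I.~Mori, The structure of AS-Gorenstein algebras, \emph{Adv. Math.} 226 (2011).
\bibitem{Pym} B.~Pym, Quantum deformations of projective three-space, \emph{Adv. Math.} 281 (2015).
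\bibitem{PS} B.~Pym and T.~Schedler, Holonomic Poisson manifolds and deformations of elliptic algebras, in \emph{Geometry and physics II}, Oxford Univ. Press, 2018.
\end{thebibliography}

\end{document}
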